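\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bern}{\mathrm{Bern}}
\newenvironment{pf}{\par\noindent\emph{Proof:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{The Capacity Region of the Binary Dirty MAC\\ with State Information at One Encoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capacity regions of multiple-access channels (MAC) with one state-informed encoder are well
understood when that encoder knows every message. With independent messages they have resisted
characterization, even for the basic additive models. We solve this problem for the binary dirty
MAC. Two inputs, subject to Hamming weight constraints, are added modulo two to a uniform
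interference that one encoder knows non-causally, and the sum passes through an arbitrary
binary-input memoryless symmetric channel. We find the capacity region in closed form for all
channels and all constraints, with two private messages and a common message. The region is
achieved when both users transmit in the same fraction of the time, and this duty cycle traces the
boundary. As consequences, we obtain the capacity of the binary helper problem, and the capacity
region for degraded message sets when the informed encoder knows only the common message. The
converse moves the analysis of the informed encoder to an enhanced channel, and shows that the
entropy removed by the enhancement pays for the rate of the uninformed user. We also settle the
noiseless channel with biased interference, left open by Kotagiri and Laneman. The Gaussian dirty
MAC is not resolved here.
\end{abstract}

\section{Introduction}

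Knowledge of an interfering signal is seldom shared by all the transmitters that it disturbs. A
cognitive terminal may know the interference in advance while its neighbor does not. The informed
terminal can then spend its input in two ways: to carry its own message, or to make the
interference harmless to its neighbor. The limits of this trade-off are described by the capacity
region of the MAC with state information at one encoder.

In this paper, we consider the binary form of this channel,
\begin{equation}\label{eq:model}
Y=X_1\oplus X_2\oplus S\oplus Z .
\end{equation}
The interference $S$ is uniform and is known non-causally to Encoder~1 only, the noise $Z$ is
known to nobody, and both inputs have limited Hamming weight. Neither encoder knows the private
message of the other. Uniform interference is the binary counterpart of strong Gaussian
interference: without the help of Encoder~1, the second user can send nothing.

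Channels with state information at the encoder were introduced by Shannon \cite{Shannon}. The
non-causal case was solved by Gel'fand and Pinsker \cite{GP}, and evaluated for the Gaussian channel
by Costa \cite{Costa} and for the binary symmetric channel (BSC) in \cite{BCW,PCR}. Somekh-Baruch,
Shamai and Verd\'u \cite{SSV} found the capacity region of the MAC in which the informed encoder
knows both messages. Weissman \cite{Weissman} introduced action-dependent states, and Dikstein,
Permuter and Shamai \cite{DPS} combined the two models and solved the Gaussian case. In both of
these MACs the informed encoder knows the other input, and so a single auxiliary random variable
describes all the rate constraints.

This property is lost when the uninformed encoder has a private message. Kotagiri and Laneman
\cite{KL} gave an inner bound for independent messages. For the channel \eqref{eq:model} they
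proved it tight when there is no noise and $S$ is uniform, and they left a gap for biased $S$.
Philosof and Zamir \cite{PZ} solved the noiseless binary channel with two uniform interferences,
one known to each user. Khina, Philosof, Erez and Zamir \cite{KPEZ} studied the noisy binary MAC
whose interference is known to both users. For the Gaussian channel with one informed encoder,
bounds that meet for certain parameters or on parts of the boundary were obtained by Philosof,
Zamir, Erez and Khisti \cite{PZEK}, by Sun et al.\ \cite{Sun}, and by Yang, Liang, Shamai and Poor
\cite{Yang}. The case in which the informed encoder knows only the common message was posed by
Zaidi et al.\ \cite{ZKLV}; it contains the \emph{helper problem}, where that encoder has no message
at all. To our knowledge, the region has not been determined over the full range of parameters for
either of the two standard noisy models, binary or Gaussian.

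In this work, we determine it for the binary model, for every binary-input memoryless symmetric
(BMS) channel. The direct part applies the inner bound of \cite{KL}; the contribution is the
converse. The difficulty arises when the informed encoder is weak. Binary dirty-paper coding is
then best used in short bursts, whereas the uninformed user would like to spread its weight over a
long time. One must prove that no code lets the first user transmit in short bursts while the
second enjoys long ones. The two rate constraints lead to different auxiliary random variables, and
we do not try to identify them with each other. Instead, we connect them through an enhanced
channel, chosen so that the burst weight under consideration is optimal for dirty-paper coding on
it.

Several ingredients come from earlier work. Channel enhancement and auxiliary receivers were
developed in \cite{WSS,GN}. The view of the dirty MAC as a Z-interference channel appears in
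\cite{Yang}. Bounding an entropy difference by a transportation cost, in an interference converse,
is due to Polyanskiy and Wu \cite{PW}. We also use the Csisz\'ar sum identity \cite{EGK}, the
convexity property of ordered channels \cite{vD}, and Mrs.\ Gerber's lemma \cite{WZ}.

The paper is organized as follows. Section~\ref{sec:def} defines the model. Section~\ref{sec:main}
states the capacity region and its special cases. Sections~\ref{sec:ach} and~\ref{sec:conv} contain
the achievability and converse proofs. Section~\ref{sec:bsc} evaluates the result for the BSC,
Section~\ref{sec:biased} treats biased interference without noise, and Section~\ref{sec:concl}
concludes.

\section{Notation and Problem Definition}\label{sec:def}

Logarithms are natural. We write $x_i^j=(x_i,\dots,x_j)$ and $x^j=x_1^j$, and $|x^n|$ is the
Hamming weight. Let $h$ be the binary entropy function and $x*y=x(1-y)+y(1-x)$. We often use
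\begin{equation}\label{eq:h}
h'(x)=\ln\frac{1-x}{x},\qquad h(x)=xh'(x)-\ln(1-x).
\end{equation}

Every BMS channel is equivalent to a BSC with a random crossover probability that is revealed to
the receiver \cite[Ch.~4]{RU}. Accordingly, let $(E_i,Z_i)$ be i.i.d., where
$E_i\in[0,\frac12]$ and $Z_i\sim\Bern(E_i)$ given $E_i$. The states $S_i$ are i.i.d.\
$\Bern(\frac12)$. The messages, the states and the noise are independent. At time $i$ the decoder
observes $E_i$ and
\begin{equation}
Y_i=X_{1,i}\oplus X_{2,i}\oplus S_i\oplus Z_i .
\end{equation}
A constant $E$ gives the BSC, and $E\in\{0,\frac12\}$ gives the erasure channel. The channel enters
our results through
\begin{equation}
g(x)=\E\,h(x*E),\qquad H_0=g(0).
\end{equation}
We assume $H_0<\ln2$, since otherwise no communication is possible. Then $g$ is continuous and
strictly concave on $[0,1]$, smooth on $(0,1)$, and symmetric about $\frac12$. Moreover, $g\ge h$.

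\begin{definition}
An $(R_0,R_1,R_2,n)$ code has independent uniform messages
$M_k\in\{1,\dots,\lceil e^{nR_k}\rceil\}$, $k=0,1,2$, encoding functions
\begin{equation}
X_1^n=f_1(M_0,M_1,S^n),\qquad X_2^n=f_2(M_0,M_2),
\end{equation}
and a decoder that estimates $(M_0,M_1,M_2)$ from $(Y^n,E^n)$. The inputs satisfy
\begin{equation}\label{eq:cost}
\E|X_1^n|\le np_1,\qquad \E|X_2^n|\le np_2,
\end{equation}
where $p_1,p_2\in(0,\frac12]$.
\end{definition}

A rate triple is achievable if some sequence of codes has average error probability tending to
zero. The capacity region is the closure of the set of achievable triples. We write
$R_\Sigma=R_0+R_1+R_2$. The results are unchanged if \eqref{eq:cost} is imposed on every input
sequence.

\section{Capacity Results for the Binary Dirty MAC}\label{sec:main}

\subsection{Capacity Region}

For a duty cycle $\tau\in(0,1]$, define
\begin{align}
a(\tau)&=\tau\Big[g\big(\min\{p_2/\tau,\tfrac12\}\big)-H_0\Big],\\
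b(\tau)&=\tau\Big[h\big(\min\{p_1/\tau,\tfrac12\}\big)-H_0\Big].
\end{align}

\begin{theorem}\label{thm:main}
For every BMS channel and all $p_1,p_2$, the capacity region of the binary dirty MAC is the set of
nonnegative triples $(R_0,R_1,R_2)$ that satisfy
\begin{align}
R_2&\le a(\tau),\nonumber\\
R_0+R_1+R_2&\le b(\tau),\label{eq:region}
\end{align}
for some $\tau\in(0,1]$.
\end{theorem}

The essential point is that the \emph{same} $\tau$ appears in both constraints. To describe the
boundary, let
\begin{equation}
q^*=1-e^{-H_0}<\tfrac12,\qquad \tau^*=\min\{1,p_1/q^*\},
\end{equation}
with $\tau^*=1$ if $q^*=0$.

\begin{lemma}\label{lem:shape}
The functions $a$ and $b$ are continuous and concave, and $a$ is strictly increasing. The function
$b$ is strictly increasing on $(0,\tau^*]$ and strictly decreasing on $[\tau^*,1]$, and
$b(\tau^*)>0$. Hence it suffices to take $\tau\in[\tau^*,1]$ in Theorem~\ref{thm:main}, and the
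region is closed and convex.
\end{lemma}

The proof is in Appendix~\ref{app:shape}. If $a(\tau^*)\ge b(\tau^*)$, the region is simply
$R_\Sigma\le b(\tau^*)$. Otherwise, let $\tau_h$ be the largest $\tau\in[\tau^*,1]$ with
$a(\tau)\le b(\tau)$. The boundary is then as in Table~\ref{tab:corner}: rate is first exchanged
one for one, and after that the bursts must be lengthened at a loss in sum rate.

\begin{table}[h]
\centering
\caption{Boundary of the capacity region when $a(\tau^*)<b(\tau^*)$}\label{tab:corner}
\begin{tabular}{|l|c|c|}
\hline
 & $R_0+R_1$ & $R_2$\\ \hline\hline
Informed user alone & $b(\tau^*)$ & $0$\\
End of the sum-capacity segment & $b(\tau^*)-a(\tau^*)$ & $a(\tau^*)$\\
Curved part, $\tau^*\le\tau\le\tau_h$ & $b(\tau)-a(\tau)$ & $a(\tau)$\\
Uninformed user alone & $0$ & $a(\tau_h)$\\ \hline
\end{tabular}
\end{table}

Bounding each rate separately gives the elementary outer bound
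\begin{equation}\label{eq:elem}
R_2\le a(1),\qquad R_\Sigma\le b(\tau^*).
\end{equation}
The first term is the capacity of the second user without interference, and the second is the
dirty-paper capacity of the first user. The next corollary shows when this is not enough.

\begin{corollary}\label{cor:elem}
The bound \eqref{eq:elem} is strictly larger than the capacity region if and only if $p_1<q^*$ and
$a(\tau^*)<b(\tau^*)$.
\end{corollary}
\begin{pf}
If either condition fails, then \eqref{eq:elem} coincides with \eqref{eq:region} at $\tau=\tau^*$.
If both hold, then \eqref{eq:elem} contains a point with $R_\Sigma=b(\tau^*)$ and $R_2>a(\tau^*)$.
By Lemma~\ref{lem:shape}, no $\tau$ supports that point.
\end{pf}

\subsection{Special cases}

\emph{Case 1: No noise.} Here $H_0=0$, $g=h$ and $\tau^*=1$. The region is $R_2\le h(p_2)$,
$R_\Sigma\le h(p_1)$, which for $R_0=0$ is the result of \cite{KL}.

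\emph{Case 2: Binary dirty-paper channel.} For $R_2=0$ the largest rate is $b(\tau^*)$. For the
BSC this is the capacity found in \cite{BCW,PCR}. The same sum rate is available for every split
of the rates if Encoder~1 knows all the messages, as in \cite{SSV,DPS}. Theorem~\ref{thm:main}
therefore measures what is lost when it does not know $M_2$.

\emph{Case 3: Reversed degraded message sets.} Setting $R_1=0$ gives the capacity region of the
binary version of the model in \cite{ZKLV}.

\emph{Case 4: The helper problem.} Setting $R_0=R_1=0$ gives the helper capacity
\begin{equation}\label{eq:helper}
C_h=\max_{\tau^*\le\tau\le1}\min\{a(\tau),b(\tau)\}.
\end{equation}

\section{Proof of Achievability}\label{sec:ach}

We use the inner bound of Kotagiri and Laneman \cite[Theorem~1]{KL}. For a finite-alphabet MAC
whose i.i.d.\ state is known non-causally to Encoder~1, the rates satisfying
\begin{align}
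R_1&<I(U;Y|X_2,Q)-I(U;S|Q),\nonumber\\
R_2&<I(X_2;Y|U,Q),\label{eq:KL}\\
R_1+R_2&<I(U,X_2;Y|Q)-I(U;S|Q)\nonumber
\end{align}
are achievable for every distribution $P_QP_SP_{U,X_1|S,Q}P_{X_2|Q}$. The inputs of that random
code are typical with high probability. Thus, if $\E X_k<p_k$, any input that violates its weight
constraint can be replaced by the zero sequence at a vanishing cost in error probability. The case
$\E X_k=p_k$ follows by continuity.

\begin{pf}
Fix $\tau$ with $b(\tau)>0$. Both encoders are silent outside the first $\lfloor\tau n\rfloor$
channel uses. Encoder~1 treats $(M_0,M_1)$ as one message, and Encoder~2 ignores $M_0$.

Suppose first that $E$ takes finitely many values. In the active period, apply \eqref{eq:KL} with
output $(Y,E)$ and constant $Q$. Take $S$, $X_1\sim\Bern(q)$ and $X_2\sim\Bern(r)$ independent,
where $q=\min\{p_1/\tau,\frac12\}$ and $r=\min\{p_2/\tau,\frac12\}$, and let $U=S\oplus X_1$. Then
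\begin{align*}
I(U;S)&=\ln2-h(q),\\
I(U;Y,E|X_2)=I(U,X_2;Y,E)&=\ln2-H_0,\\
I(X_2;Y,E|U)&=g(r)-H_0 .
\end{align*}
Multiplying the resulting rates by $\tau$ gives \eqref{eq:region}.

For general $E$, the decoder rounds $E_i$ up to a finite grid in $[0,\frac12]$ and adds independent
noise to $Y_i$ so that the rounded value is the crossover probability. As the grid is refined, the
corresponding functions $g$ converge uniformly to the original one.
\end{pf}

\section{Proof of Converse}\label{sec:conv}

The converse follows from an entropy inequality that holds at every block length. In
Subsections~\ref{ss:pre}--\ref{ss:unin}, $S^n$ is uniform, $X_1^n$ depends on $S^n$ arbitrarily,
$X_2^n$ is independent of $(S^n,X_1^n)$, and the noise is independent of all three. Let
\begin{equation}
V_i=S_i\oplus X_{1,i},\qquad W_i=V_i\oplus Z_i,\qquad Y_i=W_i\oplus X_{2,i}.
\end{equation}
Thus $W^n$ is the output that would be seen if the uninformed user were silent.

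\begin{theorem}\label{thm:ineq}
Let $0<q<q^*$ and $0<r<\frac12$ satisfy $g(r)\le h(q)$. Define
\begin{equation}\label{eq:cd}
c=H_0+\ln(1-q),\qquad d=g(r)-g(0)-rg'(r),\qquad \theta=c/d ,
\end{equation}
all of which are positive. Then
\begin{equation}\label{eq:ineq}
\big[n\ln2-H(W^n|E^n)\big]+\theta\big[H(Y^n|E^n)-H(W^n|E^n)\big]
\le h'(q)\,\E|X_1^n|+\theta g'(r)\,\E|X_2^n| .
\end{equation}
\end{theorem}

\subsection{Preliminaries}\label{ss:pre}

For binary sequences $A^n$ and $B^n$, let $T_i=(A^{i-1},B_{i+1}^n,E^{i-1},E_{i+1}^n)$. Summing the
increments of $H(A^i,B_{i+1}^n|E^n)$ over $i$ gives the Csisz\'ar sum identity in the form
\begin{equation}\label{eq:tele}
H(A^n|E^n)-H(B^n|E^n)=\sum_{i=1}^n\big[H(A_i|T_i,E_i)-H(B_i|T_i,E_i)\big].
\end{equation}
In each of our three applications, $T_i$ involves the noise only at times other than $i$. The
noise at time $i$, including $E_i$, is therefore independent of $(T_i,S_i,V_i,X_{2,i})$. For
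example,
\begin{equation}\label{eq:letter}
H(W_i|T_i,E_i)=\E\,g\big(\Pr\{V_i=1|T_i\}\big).
\end{equation}

Let $F$ be concave on $[0,1]$, differentiable on $(0,1)$ and symmetric about $\frac12$. For
$x\in(0,\frac12]$, let $F_x$ be the function, symmetric about $\frac12$, given by
\begin{equation}
F_x(v)=\begin{cases}F(x)+F'(x)(v-x),&0\le v\le x,\\ F(v),&x\le v\le\frac12.\end{cases}
\end{equation}
Then
\begin{equation}\label{eq:lip}
F(y)\le F_x(v)+F'(x)|y-v|\qquad\text{for all } y,v\in[0,1].
\end{equation}
To see this, assume by symmetry that $v\le\frac12$. If $v\le x$, bound $F(y)$ by the tangent at
$x$. If $v\ge x$, use the tangent at $v$ and $0\le F'(v)\le F'(x)$.

\subsection{The informed encoder}

We need the dirty-paper converse both for the given channel and for enhanced versions of it. For
$t\in(0,\frac12]$, let
\begin{equation}
\tilde E_i=\min\{E_i,t\},\qquad \tilde g(x)=\E\,h(x*\tilde E).
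\end{equation}
If $t<\frac12$, we realize the noise as $Z_i=\tilde Z_i\oplus N_i$. Given $E^n$, all the variables
$\tilde Z_i$ and $N_i$ are independent, with $\tilde Z_i\sim\Bern(\tilde E_i)$ and
$N_i\sim\Bern\big((E_i-\tilde E_i)/(1-2\tilde E_i)\big)$. If $t=\frac12$, we take
$\tilde Z_i=Z_i$. The enhanced output is $\tilde W_i=V_i\oplus\tilde Z_i$.

\begin{lemma}\label{lem:dpc}
For all $t,q\in(0,\frac12]$,
\begin{equation}\label{eq:dpc}
n\ln2-H(\tilde W^n|E^n)\le h'(q)\,\E|X_1^n|+n\max\{0,-\ln(1-q)-\tilde g(0)\}.
\end{equation}
\end{lemma}
\begin{pf}
Apply \eqref{eq:tele} with $A^n=S^n$ and $B^n=\tilde W^n$. Let $s_i=\Pr\{S_i=1|T_i\}$ and
$u_i=\Pr\{V_i=1|T_i\}$. Then
\begin{align*}
n\ln2-H(\tilde W^n|E^n)&=\sum_{i=1}^n\E\big[h(s_i)-\tilde g(u_i)\big]\\
&\stackrel{(a)}{\le}\sum_{i=1}^n\E\big[h_q(u_i)-\tilde g(u_i)+h'(q)|s_i-u_i|\big]\\
&\stackrel{(b)}{\le}n\max_{0\le v\le1/2}\big[h_q(v)-\tilde g(v)\big]+h'(q)\,\E|X_1^n|,
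\end{align*}
where\\
$(a)$ is \eqref{eq:lip} with $F=h$ and $x=q$,\\
$(b)$ uses symmetry and $|s_i-u_i|\le\Pr\{X_{1,i}=1|T_i\}$.

On $[q,\frac12]$ we have $h_q-\tilde g=h-\tilde g\le0$. On $[0,q]$ the function $h_q-\tilde g$ is
convex, so it is largest at an endpoint. By \eqref{eq:h}, its value at $0$ is
$-\ln(1-q)-\tilde g(0)$.
\end{pf}

\subsection{The uninformed encoder and the proof of Theorem~\ref{thm:ineq}}\label{ss:unin}

Let $q$ and $r$ be as in Theorem~\ref{thm:ineq}. As $t$ goes from $0$ to $\frac12$, the quantity
$\E h(\min\{E,t\})$ moves continuously from $0$ to $H_0$. Since $0<-\ln(1-q)<H_0$, we can fix
$t\in(0,\frac12)$ such that
\begin{equation}\label{eq:t}
\tilde g(0)=-\ln(1-q).
\end{equation}
With this choice, the last term of \eqref{eq:dpc} is zero. Define
\begin{equation}
\psi=g_r-g,\qquad \xi=g-\tilde g .
\end{equation}
Given the posterior probability of $V_i$, the function $\psi$ bounds what the uninformed user gains
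from one channel use, net of the price of its input. The function $\xi$ is the entropy removed by
the enhancement. By \eqref{eq:cd} and \eqref{eq:t}, $\psi(0)=d$ and $\xi(0)=c$, so $\theta\psi$ and
$\xi$ agree at $0$. Both also vanish at $\frac12$. The following comparison is the heart of the
converse.

\begin{lemma}\label{lem:scalar}
The function $\xi$ is convex on $[0,1]$, and $\theta\psi\le\xi$ on $[0,1]$.
\end{lemma}

The proof is in Appendix~\ref{app:scalar}. We now single-letterize two entropy differences, with
the auxiliary variables
\begin{equation}
J_i=(Y^{i-1},W_{i+1}^n,E^{i-1},E_{i+1}^n),\qquad
K_i=(W^{i-1},\tilde W_{i+1}^n,E^{i-1},E_{i+1}^n).
\end{equation}
Let $v_i=\Pr\{V_i=1|J_i\}$, $y_i=\Pr\{V_i\oplus X_{2,i}=1|J_i\}$ and
$\tilde v_i=\Pr\{V_i=1|K_i\}$. First,
\begin{align}
H(Y^n|E^n)-H(W^n|E^n)&\stackrel{(a)}{=}\sum_{i=1}^n\E\big[g(y_i)-g(v_i)\big]\nonumber\\
&\stackrel{(b)}{\le}\sum_{i=1}^n\E\big[\psi(v_i)+g'(r)|y_i-v_i|\big]\nonumber\\
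&\stackrel{(c)}{\le}\sum_{i=1}^n\E\psi(v_i)+g'(r)\,\E|X_2^n|,\label{eq:first}
\end{align}
where\\
$(a)$ follows from \eqref{eq:tele} and \eqref{eq:letter},\\
$(b)$ is \eqref{eq:lip} with $F=g$ and $x=r$,\\
$(c)$ uses $|y_i-v_i|\le\Pr\{X_{2,i}=1|J_i\}$.\\
Conditioning on $J_i$ can make $V_i$ and $X_{2,i}$ dependent. Step $(c)$ holds whatever this
dependence is.

Next, $J_i$ is obtained from $K_i$ by adding $X_2^{i-1}$ to the past outputs and $N_{i+1}^n$ to the
future outputs. The sequence $X_2^n$ is independent of $V^n$ and of the noise. Given $E_{i+1}^n$,
the variables $N_{i+1}^n$ are independent of $(V_i,K_i,X_2^n)$. Hence $V_i-K_i-J_i$ is a Markov
chain, and $v_i=\E[\tilde v_i|J_i]$. Therefore,
\begin{align}
H(W^n|E^n)-H(\tilde W^n|E^n)&\stackrel{(a)}{=}\sum_{i=1}^n\E\xi(\tilde v_i)\nonumber\\
&\stackrel{(b)}{\ge}\sum_{i=1}^n\E\xi(v_i)\nonumber\\
&\stackrel{(c)}{\ge}\theta\sum_{i=1}^n\E\psi(v_i),\label{eq:second}
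\end{align}
where\\
$(a)$ follows from \eqref{eq:tele} and \eqref{eq:letter},\\
$(b)$ is Jensen's inequality for the convex function $\xi$,\\
$(c)$ follows from Lemma~\ref{lem:scalar}.

By \eqref{eq:first} and \eqref{eq:second}, the left side of \eqref{eq:ineq} is at most
\[
n\ln2-H(\tilde W^n|E^n)+\theta g'(r)\,\E|X_2^n| .
\]
Lemma~\ref{lem:dpc} and \eqref{eq:t} now give \eqref{eq:ineq}. This proves
Theorem~\ref{thm:ineq}.

\subsection{Completion of the converse}

Consider a sequence of codes with vanishing error probability, and let $M=(M_0,M_1)$. Given $M$,
the state $S^n$ is uniform and $X_2^n$ is independent of $(S^n,X_1^n)$. The preceding results
therefore apply for each value of $M$. Also, $H(Y^n|M,M_2,E^n)=H(W^n|M,E^n)$. By Fano's inequality,
for some $\epsilon_n\to0$,
\begin{align}
n(R_\Sigma-\epsilon_n)&\le I(M,M_2;Y^n|E^n)\le n\ln2-H(W^n|M,E^n),\label{eq:fano1}\\
n(R_2-\epsilon_n)&\le I(M_2;Y^n|M,E^n)=H(Y^n|M,E^n)-H(W^n|M,E^n).\label{eq:fano2}
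\end{align}

We first verify \eqref{eq:elem}. Since $M_2$ is independent of $(M,V^n,E^n)$,
\[
I(M_2;Y^n|M,E^n)\le I(M_2;Y^n|M,V^n,E^n)\le\sum_{i=1}^n\big[g(\E X_{2,i})-H_0\big]\le na(1).
\]
For the sum rate, apply Lemma~\ref{lem:dpc} to \eqref{eq:fano1} with $t=\frac12$ and
$q=p_1/\tau^*=\max\{p_1,q^*\}$. This gives
\[
R_\Sigma\le p_1h'(q)-\ln(1-q)-H_0=b(\tau^*).
\]
The last equality follows from \eqref{eq:h}, separately for $q=p_1$ and for $q=q^*$.

Now let $\tau\in(\tau^*,1]$ satisfy $a(\tau)\le b(\tau)$, and put $q=p_1/\tau$ and $r=p_2/\tau$.
Then $q<q^*$ and $g(\min\{r,\frac12\})\le h(q)<\ln2$. Hence $r<\frac12$, and
Theorem~\ref{thm:ineq} applies. From \eqref{eq:h} and \eqref{eq:cd},
\[
b(\tau)=p_1h'(q)-\tau c,\qquad a(\tau)=p_2g'(r)+\tau d .
\]
Averaging \eqref{eq:ineq} over $M$, and using \eqref{eq:cost}, \eqref{eq:fano1} and
\eqref{eq:fano2}, we obtain
\begin{equation}\label{eq:support}
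R_\Sigma+\theta R_2\le p_1h'(q)+\theta p_2g'(r)=b(\tau)+\theta a(\tau),
\end{equation}
where $\theta>0$ depends on $\tau$.

It remains to find a duty cycle for the given rates. If $R_2\le a(\tau^*)$, then $\tau^*$ will do.
Otherwise, by \eqref{eq:elem} and continuity, there is $\tau\in(\tau^*,1]$ with $a(\tau)=R_2$.
Moreover,
\[
a(\tau^*)<R_2\le R_\Sigma\le b(\tau^*).
\]
Suppose that $a(\tau)>b(\tau)$. Then $a(\tau')=b(\tau')$ for some $\tau'\in(\tau^*,\tau)$.
Inequality \eqref{eq:support} at $\tau'$, together with $R_2\le R_\Sigma$, gives
$R_2\le a(\tau')<a(\tau)$, a contradiction. Hence $a(\tau)\le b(\tau)$, and \eqref{eq:support} at
$\tau$ gives $R_\Sigma\le b(\tau)$. This completes the proof of Theorem~\ref{thm:main}.

\section{The Binary Symmetric Channel}\label{sec:bsc}

Let $E=\varepsilon\in(0,\frac12)$, so that $g(x)=h(x*\varepsilon)$ and
$q^*=1-e^{-h(\varepsilon)}>\varepsilon$. Define
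\[
\kappa=\frac{p_2}{p_1},\qquad
\kappa^*=\frac{q^*-\varepsilon}{(1-2\varepsilon)q^*},\qquad
q_h=\frac{\varepsilon}{1-(1-2\varepsilon)\min\{\kappa,\kappa^*\}} .
\]
Note that $q_h=q^*$ when $\kappa\ge\kappa^*$.

\begin{corollary}\label{cor:bsc}
The helper capacity of the BSC is
\begin{equation}
C_h=\begin{cases}
\dfrac{p_1}{q_h}\,\big[h(q_h)-h(\varepsilon)\big],& p_1\le q_h,\\[3mm]
\min\{h(p_1),h(p_2*\varepsilon)\}-h(\varepsilon),& p_1>q_h .
\end{cases}
\end{equation}
The bound \eqref{eq:elem} is strictly loose exactly when $p_1<q^*$ and $\kappa<\kappa^*$.
\end{corollary}
\begin{pf}
If $p_1>q^*$, then $\tau^*=1$, and both claims follow from \eqref{eq:helper} and
Corollary~\ref{cor:elem}. Otherwise $p_1/\tau<\frac12$ on $[\tau^*,1]$. On this interval,
$a(\tau)\le b(\tau)$ is equivalent to
\[
\tau\le\bar\tau=\frac{p_1-(1-2\varepsilon)p_2}{\varepsilon},
\]
and the same holds with strict inequalities. Also, $\bar\tau>\tau^*$ if and only if
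$\kappa<\kappa^*$, which gives the second claim. Since $a$ increases and $b$ decreases, the maximum
in \eqref{eq:helper} is attained at $\min\{1,\max\{\tau^*,\bar\tau\}\}=\min\{1,p_1/q_h\}$.
\end{pf}

For low weights the capacity is thus linear in $p_1$ at a fixed ratio $\kappa$, and the helper
needs $q_h/[h(q_h)-h(\varepsilon)]$ bit flips per nat delivered.

As an example, take $\varepsilon=0.1$, $p_1=0.02$ and $p_2=0.01$. The sum capacity is $0.0191$
nats, attained at $\tau^*=0.072$. With this duty cycle the uninformed user obtains $0.0137$ nats.
The helper capacity is $0.0151$ nats, attained at $\tau=0.12$, while \eqref{eq:elem} allows
$0.0172$. With $\tau=1$ the scheme yields no positive rate.

\section{Biased Interference Without Noise}\label{sec:biased}

In the noiseless case a short argument handles every interference distribution. It shows that the
scheme of \cite{KL}, with coded time sharing, is optimal. Let $S_i$ be i.i.d.\ $\Bern(\sigma)$, let
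$Y=X_1\oplus X_2\oplus S$, and let $R_0=0$.

\begin{theorem}\label{thm:biased}
The capacity region is the closure of the set of pairs that satisfy
\begin{align}
R_1&\le H(X_1|S,Q),\nonumber\\
R_2&\le H(X_2|Q),\\
R_1+R_2&\le H(Y|Q)-I(S\oplus X_1;S|Q),\nonumber
\end{align}
for some $P_QP_SP_{X_1|S,Q}P_{X_2|Q}$ with $\E X_1\le p_1$, $\E X_2\le p_2$ and
$|\mathcal Q|\le6$.
\end{theorem}
\begin{pf}
Achievability is \eqref{eq:KL} with $U=S\oplus X_1$. For the converse, let $V_i=S_i\oplus X_{1,i}$.
Fano's inequality gives
\begin{align*}
n(R_1-\epsilon_n)&\le I(M_1;Y^n|M_2,S^n)\le H(X_1^n|S^n)\le\sum_{i=1}^nH(X_{1,i}|S_i),\\
n(R_2-\epsilon_n)&\le I(M_2;Y^n|M_1,S^n)\le\sum_{i=1}^nH(X_{2,i}),\\
n(R_1+R_2-\epsilon_n)&\le I(M_1,M_2;Y^n)\le\sum_{i=1}^nH(Y_i)-H(V^n|M_1).
\end{align*}
Since $S^n$ is i.i.d.\ and independent of $M_1$,
\[
H(V^n|M_1)\ge I(V^n;S^n|M_1)=I(V^n,M_1;S^n)\ge\sum_{i=1}^nI(V_i;S_i).
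\]
For each $i$, $X_{2,i}$ is independent of $(S_i,X_{1,i})$. Take $Q$ to be a uniform time index. By
Carath\'eodory's theorem, six values of $Q$ suffice to preserve the three bounds and the two costs.
\end{pf}

\section{Conclusions}\label{sec:concl}

We found the capacity region of the binary dirty MAC with uniform interference known to one
encoder, for every BMS channel and all weight constraints, with private and common messages. Binary
dirty-paper coding with a duty cycle shared by both users is optimal. The result also gives the
binary helper capacity and the region for reversed degraded message sets.

Two problems remain open here. The first is biased interference in the presence of noise. The
second is the Gaussian dirty MAC. Our converse can ignore the conditional dependence between the two
users in \eqref{eq:first}, because in the optimal scheme the decoder recovers $V^n$ exactly during a
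burst. In the Gaussian scheme a residual self-noise remains, and correlation with it would change
the rate. The corresponding step is then not tight, and a further idea is needed.

\appendices

\section{Proof of Lemma~\ref{lem:shape}}\label{app:shape}

If $F$ is concave and differentiable on $(0,\infty)$, then $\tau\mapsto\tau F(p/\tau)$ is concave,
with derivative $F(x)-xF'(x)$ at $x=p/\tau$. Both $g(\min\{x,\frac12\})-H_0$ and
$h(\min\{x,\frac12\})-H_0$ are such functions, because $g'(\frac12)=h'(\frac12)=0$.

With $x=\min\{p_2/\tau,\frac12\}$ we get $a'(\tau)=g(x)-g(0)-xg'(x)$, which is positive by strict
concavity. With $x=\min\{p_1/\tau,\frac12\}$, \eqref{eq:h} gives $b'(\tau)=-\ln(1-x)-H_0$. This is
positive for $x>q^*$ and negative for $x<q^*$. Since $b(\tau)\to0$ as $\tau\to0$, it follows that
$b(\tau^*)>0$.

A value $\tau<\tau^*$ is dominated by $\tau^*$. The region is closed because $[\tau^*,1]$ is
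compact, and convex because $a$ and $b$ are concave. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

Both $\psi$ and $\xi$ are symmetric about $\frac12$, and $\psi=0$ on $[r,\frac12]$. We show that
$\xi$ is convex and nonnegative, and that
\begin{equation}\label{eq:sandwich}
\frac{\psi(v)}{d}\le\Big(1-\frac vr\Big)^2\le\frac{\xi(v)}{c},\qquad 0\le v\le r .
\end{equation}
Since $\theta=c/d$, this proves the lemma.

\emph{Step 1: The bound on $\psi$.} By Taylor's formula, for $0<v<r$,
\[
\frac{\psi(v)}{(r-v)^2}=\int_0^1w\,\big[-g''\big(v+w(r-v)\big)\big]\,dw .
\]
The function
\[
-g''(x)=\E\,\frac{(1-2E)^2}{(x*E)(1-x*E)}
\]
is nonincreasing on $(0,\frac12]$. Hence $\psi(v)/(r-v)^2$ is nonincreasing in $v$, and is at most
its limit $d/r^2$ at $v=0$. This is the first inequality in \eqref{eq:sandwich}.

\emph{Step 2: A bound on $\xi$.} Differentiating $h(v*x)$ in $x$ gives
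\begin{equation}\label{eq:xiint}
\xi(v)=\E\int_{\tilde E}^{E}k_x(v)\,dx,\qquad k_x(v)=(1-2v)\,h'(v*x).
\end{equation}
Only values $x\in[t,\frac12)$ contribute. We have $h'(w)=2\,\mathrm{artanh}(1-2w)$ and
$1-2(v*x)=(1-2v)(1-2x)$. Therefore
\begin{equation}\label{eq:series}
k_x(v)=2\sum_{j=0}^\infty\frac{(1-2x)^{2j+1}}{2j+1}\,(1-2v)^{2j+2}.
\end{equation}
Every term is convex and nonnegative on $[0,1]$, and so $\xi$ is too.

By \eqref{eq:series}, $\sqrt{k_x(v)}$ is the Euclidean norm of a sequence whose entries are
positive multiples of $(1-2v)^{j+1}$. These entries are nonnegative and convex on $[0,\frac12]$.
Hence $\sqrt{k_x}$ is convex there, and it lies above its tangent at $0$. With $\ell=h'(x)>0$,
\begin{equation}\label{eq:sinh}
\sinh\ell=\frac{1-2x}{2x(1-x)},\qquad k_x(0)=\ell,\qquad k_x'(0)=-2(\ell+\sinh\ell).
\end{equation}
It follows that
\begin{equation}\label{eq:tangent}
\sqrt{k_x(v)}\ge\sqrt{k_x(0)}\,\Big(1-\frac{v}{\rho(x)}\Big),\qquad
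\rho(x)=\frac{\ell}{\ell+\sinh\ell},\qquad 0\le v\le\tfrac12 .
\end{equation}
The function $\rho$ is increasing in $x$, because $\ell$ decreases in $x$ and $(\sinh\ell)/\ell$
increases in $\ell$.

We show in Step~3 that $r\le\rho(t)$. Given this, \eqref{eq:tangent} yields
$k_x(v)\ge k_x(0)(1-v/r)^2$ for all $x\in[t,\frac12)$ and $v\in[0,r]$. Substituting in
\eqref{eq:xiint} and using $\xi(0)=c$ gives the second inequality in \eqref{eq:sandwich}.

\emph{Step 3: Proof that $r\le\rho(t)$.} Define $t_0\in(0,\frac12)$ by
\[
h(t_0)=\E h(\tilde E)=-\ln(1-q).
\]
Since $\tilde E\le t$, we have $t_0\le t$. Mrs.\ Gerber's lemma \cite{WZ} states that
$u\mapsto h(r*h^{-1}(u))$ is convex on $[0,\ln2]$, where $h^{-1}$ takes values in $[0,\frac12]$.
Together with $\tilde E\le E$ and the hypothesis $g(r)\le h(q)$, it gives
\[
h(r*t_0)\le\E h(r*\tilde E)\le g(r)\le h(q).
\]
Thus $r*t_0\le q$, that is, $r\le(q-t_0)/(1-2t_0)$.

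Let $\ell_0=h'(t_0)$. By \eqref{eq:h}, $1-q=e^{-h(t_0)}=(1-t_0)e^{-t_0\ell_0}$, and so
\[
q-t_0=(1-t_0)\big(1-e^{-t_0\ell_0}\big)\le t_0(1-t_0)\ell_0 .
\]
Using \eqref{eq:sinh} and $\ell_0\le\sinh\ell_0$, we conclude that
\[
r\le\frac{t_0(1-t_0)\ell_0}{1-2t_0}=\frac{\ell_0}{2\sinh\ell_0}
\le\frac{\ell_0}{\ell_0+\sinh\ell_0}=\rho(t_0)\le\rho(t).
\]
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Shannon} C. E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM
J. Res. Develop.}, vol.~2, 1958.
\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,''
\emph{Probl. Control Inf. Theory}, vol.~9, 1980.
\bibitem{Costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory},
vol.~29, 1983.
\bibitem{BCW} R. J. Barron, B. Chen and G. W. Wornell, ``The duality between information embedding
and source coding with side information and some applications,'' \emph{IEEE Trans. Inf. Theory},
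vol.~49, 2003.
\bibitem{PCR} S. S. Pradhan, J. Chou and K. Ramchandran, ``Duality between source coding and
channel coding and its extension to the side information case,'' \emph{IEEE Trans. Inf. Theory},
vol.~49, 2003.
\bibitem{SSV} A. Somekh-Baruch, S. Shamai and S. Verd\'u, ``Cooperative multiple-access encoding
with states available at one transmitter,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Weissman} T. Weissman, ``Capacity of channels with action-dependent states,'' \emph{IEEE
Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{DPS} L. Dikstein, H. H. Permuter and S. Shamai, ``MAC with action-dependent state
information at one encoder,'' arXiv:1212.4626.
\bibitem{KL} S. P. Kotagiri and J. N. Laneman, ``Multiaccess channels with state known to some
encoders and independent messages,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2008;
arXiv:cs/0607102.
\bibitem{PZ} T. Philosof and R. Zamir, ``The rate loss of single-letter characterization: The
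`dirty' multiple access channel,'' arXiv:0803.1120.
\bibitem{KPEZ} A. Khina, T. Philosof, U. Erez and R. Zamir, ``Binary dirty MAC with common
interference,'' in \emph{Proc. IEEE Conv. Electrical and Electronics Engineers in Israel}, 2010.
\bibitem{PZEK} T. Philosof, R. Zamir, U. Erez and A. Khisti, ``Lattice strategies for the dirty
multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Sun} Y. Sun, R. Duan, Y. Liang, A. Khisti and S. Shamai, ``Capacity characterization for
state-dependent Gaussian channel with a helper,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{Yang} W. Yang, Y. Liang, S. Shamai and H. V. Poor, ``State-dependent Gaussian multiple
access channels: New outer bounds and capacity results,'' arXiv:1705.01640.
\bibitem{ZKLV} A. Zaidi, S. P. Kotagiri, J. N. Laneman and L. Vandendorpe, ``Multiaccess channels
with state known to one encoder: Another case of degraded message sets,'' arXiv:0906.1603.
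\bibitem{WSS} H. Weingarten, Y. Steinberg and S. Shamai, ``The capacity region of the Gaussian
multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{GN} A. Gohari and C. Nair, ``Outer bounds for multiuser settings: The auxiliary receiver
approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for
interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press,
2011.
\bibitem{vD} M. van Dijk, ``On a special class of broadcast channels with confidential messages,''
\emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain binary sequences and
applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.
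\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press,
2008.
\end{thebibliography}

\end{document}
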